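\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\bh{\mathbb{H}}
\newcommand\bo{\mathbb{O}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Span{\operatorname{Span}}
\newcommand\End{\operatorname{End}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ad{\operatorname{ad}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Or{\mathrm{O}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Un{\mathrm{U}}
\newcommand\SP{\mathrm{Sp}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\ag{\mathfrak a}
\newcommand\bg{\mathfrak b}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\kg{\mathfrak k}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
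\newcommand\s{\mathfrak s}
\newcommand\ug{\mathfrak u}
\newcommand\z{\mathfrak z}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\spg{\mathfrak{sp}}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ir{\mathrm{i}}
\newcommand\jr{\mathrm{j}}
\newcommand\kr{\mathrm{k}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop*}{Proposition}

\begin{document}

\title{The classification of weakly symmetric nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all weakly symmetric Riemannian nilmanifolds, with no restriction on the Lie algebra, the metric or the fundamental group. They are assembled from fifteen explicit types of cells, which are attached to a common central subspace by arbitrary linear maps. This removes the non-singularity assumption from a theorem of Nikolayevsky and Ziller. We also classify the commutative nilmanifolds, and all weakly symmetric manifolds diffeomorphic to a Euclidean space.
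\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A connected Riemannian manifold is \emph{weakly symmetric}, or WS, if every pair of its points is swapped by some isometry. It is \emph{commutative} if it is homogeneous and the differential operators invariant under the identity component of its isometry group commute. A WS manifold is commutative \cite{Sel} and geodesic orbit \cite{BKV}. For spaces of reductive groups, commutativity and weak symmetry are equivalent \cite{AV}. For \emph{nilmanifolds}, that is, connected nilpotent Lie groups with left-invariant metrics, they are not \cite{L1}.

Both conditions force a nilmanifold to be at most $2$-step \cite{BJR,Gor}. Vinberg \cite{Vi1,Vi2} and Yakimova \cite{Ya1,Ya2} classified the commutative pairs formed by a nilpotent group and a compact group of its automorphisms, with explicit lists under irreducibility or saturation assumptions. These lists give many WS nilmanifolds, but do not determine all the WS metrics. The metrics have been determined for modified H-type groups \cite{Z,BRV,L2} and in the naturally reductive case \cite{L3}. Most recently, Nikolayevsky and Ziller \cite{NZ1} found all simply connected \emph{non-singular} WS nilmanifolds, starting from their classification of the non-singular geodesic orbit ones \cite{NZ2}. In this paper we solve the problem in general.

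\smallskip

We use the usual description of metric $2$-step nilpotent Lie algebras. Euclidean spaces $\z$, $\ag$ and a linear map $J\colon\z\to\so(\ag)$ define a bracket on the orthogonal sum $\n=\z\oplus\ag$, for which $\z$ is central, $[\ag,\ag]\subset\z$, and
\begin{equation*}
\<[X,Y],Z\>=\<J_ZX,Y\>\qquad\text{for } X,Y\in\ag,\ Z\in\z .
\end{equation*}
We allow $J$ to have a kernel, which is then a flat factor. The algebra is non-singular if $J_Z$ is invertible for every $Z\ne0$. The simply connected group with Lie algebra $\n$ is denoted by $N$.

A \emph{cell} consists of Euclidean spaces $\ag_\alpha$ and $\z_\alpha$, a linear map $J^\alpha\colon\z_\alpha\to\so(\ag_\alpha)$, and a subspace $E_\alpha\subset\so(\ag_\alpha)$. Take $r\ge0$ cells, a Euclidean space $\z_0$, and \emph{arbitrary} linear maps $\ell_\alpha\colon\z_0\to E_\alpha$ for $\alpha=1,\dots,r$. Form the orthogonal sums $\z=\z_0\oplus\z_1\oplus\dots\oplus\z_r$ and $\ag=\ag_1\oplus\dots\oplus\ag_r$, and for $Z=Z_0+\dots+Z_r\in\z$ put
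\begin{equation}\label{eq:assemble}
J_Z=\diag\big(J^1_{Z_1}+\ell_1(Z_0),\ \dots,\ J^r_{Z_r}+\ell_r(Z_0)\big).
\end{equation}
We say that the resulting algebra is \emph{assembled} from the cells \emph{over $\z_0$}.

\smallskip

Below, $\bh$ and $\bo$ are the quaternions and the octonions, and $\ir,\jr,\kr$ is the usual basis of $\Im\bh$. The operators $L_q$ and $R_q$ multiply every entry of a quaternionic vector by $q$ on the left and on the right, and $I$ is multiplication by $\ir$ on a complex space. We write $P_n$ for the traceless Hermitian quaternionic $n\times n$ matrices and $\Lambda_n$ for the skew-symmetric complex ones. The subspace $\Lambda^+=\{Z\in\Lambda_4\mid *Z=\overline Z\}\cong\br^6$ is an $\SU(4)$-invariant real form of $\Lambda_4$. All these spaces carry their standard inner products.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
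 & $\ag_\alpha$ & $\z_\alpha$ & $J^\alpha_ZX$ & $E_\alpha$ & \\ \hline
C1 & $\bc^n$ & $\su(n)$ & $\la ZX$ & $\br I$ & $n\ge1$\\
C2 & $\bh^n$ & $P_n$ & $\la ZX\ir$ & $\Span(R_\ir,R_\jr)$ & $n\ge1$\\
C3 & $\br^n$ & $\so(n)$ & $\la ZX$ & $0$ & $n\ge5$\\
C4 & $\bh^{2\times n}$ & $\spg(2)$ & $\la ZX$ & $0$ & $n\ge1$\\
C5 & $\bc^n$ & $\Lambda_n$ & $\la Z\overline X$ & $\br I$ & $n\ge3$\\
C6 & $\bc^4$ & $\Lambda^+\oplus\Lambda^+$ & $(\la Z_1+\mu\ir Z_2)\overline X$ & $0$ & \\
C7 & $\bc^4$ & $\Lambda^+$ & $\la Z\overline X$ & $\br I$ & \\
C8 & $\Im\bo$ & $\Im\bo$ & $\la\Im(ZX)$ & $0$ & \\
C9 & $\bo$ & $\Im\bo$ & $\la ZX$ & $0$ & \\
C10 & $\bo\otimes\bc$ & $\Im\bo$ & $\la ZX$ & $\br I$ & \\ \hline
\end{tabular}
\medskip
\caption{The first ten cells; $\la$ and $\mu$ are nonzero real numbers.}\label{t:cells}
\end{table}

\begin{theorem*}
A nilmanifold is weakly symmetric if and only if it is isometric to $N/\Gamma$, where $\n$ is assembled over some $\z_0$ from the cells \textup{C1--C15}, and $\Gamma$ is a discrete subgroup of $\exp\z_0$. The cells \textup{C1--C10} are given in Table~\ref{t:cells}. The other five are as follows, with arbitrary real coefficients, $1\le s\le p$ and $1\le t\le p'$.
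\begin{enumerate}[label=\textup{C\arabic*.},start=11,leftmargin=3em,itemsep=4pt]
\item $\ag_\alpha=\bh^{n_1}\oplus\dots\oplus\bh^{n_p}$, $\z_\alpha=\Span(\jr,\kr)\oplus P_{n_1}\oplus\dots\oplus P_{n_p}$, and $(w,Z_1,\dots,Z_p)$ acts by
\[X_s\mapsto\la_sZ_sX_s\ir+\mu_sX_sw .\]
The space $E_\alpha$ consists of all operators $\diag(c_1R_\ir,\dots,c_pR_\ir)$ with $c_s\in\br$.

\item $\ag_\alpha=\bh^p$, $\z_\alpha=(\Im\bh)^m$ with $m\in\{1,2\}$, $E_\alpha=0$, and $(Z_1,\dots,Z_m)$ acts by
\[X_s\mapsto(\la_{s1}Z_1+\dots+\la_{sm}Z_m)X_s .\]

\item $\ag_\alpha=\Im\bh\oplus\bh^p$, $\z_\alpha=\Im\bh$, $E_\alpha=0$, and $Z$ acts by
\[X_0\mapsto\la_0[Z,X_0],\qquad X_s\mapsto\la_sZX_s .\]

\item $\ag_\alpha=\bh^n\oplus\bh^p$, $\z_\alpha=\Im\bh$, $E_\alpha=\br\cdot\diag(R_\ir,0)$, and $Z$ acts by
\[X_0\mapsto\la_0ZX_0\quad(X_0\in\bh^n),\qquad X_s\mapsto\la_sZX_s .\]

\item $\ag_\alpha=\bh\oplus\bh^p\oplus\bh^{p'}$, $\z_\alpha=\Im\bh\oplus\Im\bh$, $E_\alpha=0$, and $(Z_1,Z_2)$ acts by
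\[X_0\mapsto\la_0Z_1X_0+\mu_0X_0Z_2,\qquad X_s\mapsto\la_sZ_1X_s,\qquad Y_t\mapsto\mu_tZ_2Y_t .\]
\end{enumerate}
\end{theorem*}

Cells may be repeated, and $p$ and $p'$ may be zero in C13--C15. For $n=1$, the cells C1 and C2 have $\z_\alpha=0$. As with the families in \cite{NZ1}, different data may give isometric manifolds, and we do not claim that the presentation is unique.

The proof also locates the gap between weak symmetry and commutativity.

\begin{corollary}\label{c:comm}
The commutative nilmanifolds are described by the same statement, with two changes: $E_\alpha=\Span(R_\ir,R_\jr,R_\kr)$ in \textup{C2}, and $E_\alpha=\br I$ in \textup{C6}.
\end{corollary}

We can also drop the assumption of nilpotency. Let $G/U$ be a Riemannian symmetric space of noncompact type, possibly a point, with $G$ semisimple and simply connected and with Cartan decomposition $\g=\ug\oplus\p$. Let $\n$ be as in the Theorem, and let $\zeta\colon\ug\to\z_0$ be a linear map vanishing on $[\ug,\ug]$. So $\zeta$ amounts to one vector of $\z_0$ for each irreducible Hermitian factor. Since $U$ is simply connected, the subalgebra $\ug_\zeta=\{y-\zeta(y)\mid y\in\ug\}$ generates a closed subgroup $U_\zeta\subset G\times N$. Give $M_\zeta=(G\times N)/U_\zeta$ the invariant metric defined by the orthogonal sum $\p\oplus\n$.

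\begin{corollary}\label{c:eucl}
A Riemannian manifold diffeomorphic to a Euclidean space is weakly symmetric if and only if it is isometric to one of the spaces $M_\zeta$.
\end{corollary}

In particular, this classifies the simply connected WS solvmanifolds.

The only classification used in the proof of the Theorem is Vinberg's list of irreducible pairs. The main work is to find all the ways in which irreducible pieces can share central directions. Section~\ref{s:app} compares our results with earlier ones.

\section{Preliminaries}
\label{s:prel}

Every nilmanifold has the form $N/\Gamma$ with $\Gamma$ discrete and central. The isotropy group of $N$ at the identity is the group of orthogonal automorphisms of $\n$, see \cite{Wi}. Lifting isometries, we see that the isotropy group $\hat K$ of $N/\Gamma$ is the subgroup preserving $\log\Gamma$. Its identity component $K$ fixes $\log\Gamma$ pointwise.

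Call a compact group of orthogonal automorphisms of $\n$ \emph{reversing} if each of its orbits is symmetric about the origin. By the standard criterion \cite{BV,Z}, $N/\Gamma$ is WS exactly when $\hat K$ is reversing. Call the pair $(\n,K)$ \emph{commutative} if the algebra $\cU(\n)^K$ of invariants in the enveloping algebra is commutative. This is the condition for $N/\Gamma$ to be commutative, and it implies that $\n$ is at most $2$-step \cite{BJR}.

We identify the symmetric algebra of $\n$ with the polynomials on $\n$. The next lemma is the well-known passage to Selberg's form of the definition, followed by the Gelfand trick; compare \cite{Sel,AV}.

\begin{lemma}\label{l:sigma}
Let $\hat K$ be reversing, with identity component $K$. There is $\sigma\in\hat K$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f(\sigma\xi)=f(-\xi)$ for all $\xi\in\n$ and all $K$-invariant polynomials $f$;
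\item $\sigma$ preserves every $K$-submodule of $\n$, and equals $-1$ on the $K$-fixed vectors.
\end{enumerate}
Moreover, the pair $(\n,K)$ is commutative.
\end{lemma}

\begin{proof}
Invariant polynomials separate $K$-orbits. So for $\tau\in\hat K$, the set $\{\xi\mid-\xi\in K\tau\xi\}$ is the common zero set of the polynomials $f(\tau\xi)-f(-\xi)$. Finitely many of these algebraic sets cover $\n$, hence one of them is all of $\n$. Let $\sigma$ be the corresponding $\tau$. Then (a) holds, and (b) follows from $\sigma\xi\in-K\xi$. By (a) and symmetrization, the automorphism $\sigma$ agrees on $\cU(\n)^K$ with the anti-automorphism extending $\xi\mapsto-\xi$. Therefore $\cU(\n)^K$ is commutative.
\end{proof}

We need the part of Vinberg's classification in which the group acts nontrivially on the center.

\begin{theorema}[{\cite[Table~3]{Vi1}, \cite{Vi2}}]\label{t:vin}
Let $(\n,K)$ be commutative, where $\n=\z\oplus\ag$, $\z=[\n,\n]$, and $K\subset\SO(\ag)$ is compact, connected and irreducible. Suppose that $K$ acts nontrivially on $V=J(\z)$. Then, up to orthogonal equivalence, $K$ and $\ag$ occur in a row of Table~\ref{t:vin2}, and $V$ is a $K$-submodule of $\overline V$. Conversely, $V=\overline V$ gives a commutative pair for $K=\SU(4)$ in \textup{A5} and for $K=\SP(n)$ in \textup{A7}.
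\end{theorema}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $K$ & $\ag$ & $\overline V\subset\so(\ag)$ & \\ \hline
A1 & $\SO(n)$ & $\br^n$ & $\so(n)$ & $n\ge3$\\
A2 & $\mathrm G_2$ & $\Im\bo$ & $\Im\bo$ & \\
A3 & $\Spin(7)$ & $\bo$ & $\Im\bo$ & \\
A4 & $\Spin(7)\Un(1)$ & $\bo\otimes\bc$ & $\Im\bo\oplus\br I$ & \\
A5 & $\SU(n)$ or $\Un(n)$ & $\bc^n$ & $\Lambda_n\oplus\br I$ & $n\ge3$\\
A6 & $\Un(n)$ & $\bc^n$ & $\su(n)\oplus\br I$ & $n\ge3$\\
A7 & $\SP(n)$ or $\SP(n)\Un(1)$ & $\bh^n$ & $P_nR_\ir\oplus R_{\Im\bh}$ & $n\ge1$\\
A8 & $\SP(2)\SP(n)$ & $\bh^{2\times n}$ & $\spg(2)$ & $n\ge1$\\
A9 & $\SP(1)\SP(n)$ & $\bh^{1\times n}$ & $L_{\Im\bh}$ & $n\ge1$\\
A10 & $\SP(1)H$, $H\subset\Un(n)$ & $\bh^{1\times n}=\bc^2\otimes\bc^n$ & $L_{\Im\bh}\oplus\br R_\ir$ & $n\ge1$\\ \hline
\end{tabular}
\medskip
\caption{The summands of $\overline V$ act as in Table~\ref{t:cells}. In A7, the circle $\Un(1)$ is generated by $R_\ir$.}\label{t:vin2}
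\end{table}

We follow the corrected form of the list, as reproduced in \cite[\S13.4]{Wo1} and \cite[Table~2.1]{Wo2}. Our rows correspond, in order, to the entries 1, 3, 2, 12, 5--6, 8, 9, 18, 17 and 20, 22 there. Entries 5 and 8 with $n=2$ are contained in A7 and A10. Passing from $\overline V$ to $V$ is what is called a central reduction.

The following result of Gordon and Nikonorov is used only for Corollary~\ref{c:eucl}.

\begin{theorema}[{\cite[Proposition~3.1 and the proof of Theorem~3.3]{GN}}]\label{t:GN}
Let $M$ be a geodesic orbit manifold diffeomorphic to a Euclidean space. Let $\mathfrak i$ be the Lie algebra of its full isometry group, $\h$ the isotropy subalgebra, and $\n$ the nilradical of $\mathfrak i$. Then the noncompact part $\g$ of a Levi factor is an ideal of $\mathfrak i$, and $\mathfrak i=\h\oplus\s\oplus\n$ as vector spaces, where $\s$ is a solvable Iwasawa subalgebra of $\g$.
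\end{theorema}

\section{The examples are weakly symmetric}
\label{s:ex}

An \emph{automorphism} of a cell is a pair $(A,B)\in\Or(\z_\alpha)\times\Or(\ag_\alpha)$ such that $BJ^\alpha_ZB^{-1}=J^\alpha_{AZ}$ for all $Z$. We will show that each cell has the following property.
\begin{itemize}
\item[(R)] For all $Z\in\z_\alpha$ and $X\in\ag_\alpha$ there is an automorphism with $AZ=-Z$ and $BX=-X$, such that $B$ anticommutes with every element of $E_\alpha$.
\end{itemize}
This proves the ``if'' part of the Theorem. Indeed, given $\xi\in\n$, choose such a pair for the components of $\xi$ in each cell, and add the map $-1$ on $\z_0$. By \eqref{eq:assemble}, the result is an orthogonal automorphism of $\n$. It sends $\xi$ to $-\xi$ and preserves $\log\Gamma\subset\z_0$.

Most of the following checks are variants of arguments in \cite{Z,BRV,L3,NZ1}. We may first move $(Z,X)$ by any automorphism commuting with $E_\alpha$. In C1--C10 the map $A$ is determined by $B$, so we give only $B$.

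\medskip

C1. Take a unitary eigenbasis of $Z$ in which $X$ has imaginary coordinates, and let $B$ be complex conjugation in this basis.

\smallskip

C2. Make $Z$ real and diagonal by an element of $\SP(n)$. Choose a diagonal $g\in\SP(n)$ with $gX\kr=-X$, and put $BY=gY\kr$. Then $B$ anticommutes with $R_\ir$ and $R_\jr$, and $AZ'=-gZ'g^{-1}$, so $AZ=-Z$.

\smallskip

C3. Split $\br^n$ into $\Ker Z$ and $Z$-invariant planes. Let $B$ be $-1$ on the kernel, and on each plane a reflection which reverses the component of $X$.

\smallskip

C4. Assume that $Z=\diag(a\ir,b\ir)$. The torus $\diag(e^{\ir\theta},e^{\ir\theta'})$ fixes $Z$, and it can be used to move the off-diagonal entry of $XX^*$ into $\Span(1,\jr)$. Then $g=\diag(\jr,\jr)$ anticommutes with $Z$ and commutes with $XX^*$. The matrices $gX$ and $-X$ have the same Gram matrix, so $gXh=-X$ for some $h\in\SP(n)$. Put $BY=gYh$.

\smallskip

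C5. In a suitable unitary basis, $Z$ is real and block diagonal, with $m=\lfloor n/2\rfloor$ blocks of size two and a zero entry if $n$ is odd. The map $B_0Y=\ir\overline Y$ anticommutes with $J_Z$ and $I$. Both operators commute with the group $\SU(2)^m$, extended by $\Un(1)$ if $n$ is odd. This group contains an element $g$ with $gB_0X=-X$. Put $B=gB_0$.

\smallskip

C6. The group $\SU(4)$ acts by automorphisms, and its element $I$ acts on $\z_\alpha$ as $-1$. Apply the normal form from C5 to $Z_1+\ir Z_2$. It gives a subgroup $\SU(2)^2\subset\SU(4)$ which fixes $(Z_1,Z_2)$ and contains an element $g$ with $gIX=-X$. Put $B=gI$.

\smallskip

C7 and C9. The groups $\SU(4)=\Spin(6)$ and $\Spin(7)$ are transitive on $S^5\times S^7$ and $S^6\times S^7$, respectively. This settles C9. In C7, complex conjugation is an automorphism anticommuting with $I$, and we compose it with a suitable element of $\SU(4)$.

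\smallskip

C8 and C10. The group $\mathrm G_2$ is transitive on orthonormal pairs in $\Im\bo$, so any two vectors are reversed by one of its elements. This settles C8. In C10, write $X=X_1+\ir X_2$. Using $\Un(1)$ we can assume that $X_1\perp X_2$, and then using $\Spin(7)$ that $X_1\in\br$ and $X_2\in\Im\bo$. Choose $g\in\mathrm G_2$ reversing $Z$ and $X_2$, and put $B(Y_1+\ir Y_2)=-gY_1+\ir gY_2$.

\medskip

C11. Take a unit $q\in\Span(\jr,\kr)$ orthogonal to $w$. As in C2, choose $g_s\in\SP(n_s)$ commuting with $Z_s$ such that $g_sX_sq=-X_s$. Let $B$ act by $Y_s\mapsto g_sY_sq$, and $A$ by $w'\mapsto\bar qw'q$ and $Z_s'\mapsto-g_sZ_s'g_s^{-1}$. Since $q$ anticommutes with $\ir$ and $w$, property (R) holds.

\smallskip

In C12--C15, the map $A$ is conjugation by a unit imaginary quaternion $q$ on each copy of $\Im\bh$. It reverses the vectors orthogonal to $q$. On a summand $\bh$ on which this copy acts by left multiplication, we let $B=L_qR_u$, with a unit $u$ chosen to reverse the component of $X$. It remains to choose $q$ and to define $B$ on the summand containing $X_0$.

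\smallskip

C12. Take one $q$ orthogonal to $Z_1,\dots,Z_m$, which is possible as $m\le2$.

\smallskip

C13. Take $q\perp Z,X_0$ and put $BY_0=qY_0\bar q$.

\smallskip

C14. View $X_0$ as a row and put $\psi(X_0)=X_0\ir X_0^*\in\Im\bh$. The orbits of $\Un(n)$ on $\bh^{1\times n}=\bc^{2\times n}$ are determined by the complex Gram matrix, that is, by $\|X_0\|$ and $\psi(X_0)$. Take $q\perp Z,\psi(X_0)$. Then $\psi(qX_0\jr)=-q\psi(X_0)\bar q=\psi(-X_0)$, so $qX_0\jr h=-X_0$ for some $h\in\Un(n)$. The map $BY_0=qY_0\jr h$ anticommutes with $R_\ir$.

\smallskip

C15. If $X_0\ne0$, take $q_2\perp Z_2,\ X_0^{-1}Z_1X_0$ and put $q_1=-X_0q_2X_0^{-1}$, so that $q_1\perp Z_1$. If $X_0=0$, take any $q_1\perp Z_1$ and $q_2\perp Z_2$. In both cases put $BY_0=q_1Y_0\bar q_2$.

\section{Proof of the Theorem}
\label{s:proof}

Since $K$ fixes $\log\Gamma$, the ``only if'' part follows from the next statement.

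\begin{prop*}
Let $\hat K$ be a reversing group of orthogonal automorphisms of a nilpotent metric Lie algebra $\n$, with identity component $K$. Then $\n$ is assembled from the cells \textup{C1--C15} over a subspace $\z_0$ which contains all $K$-fixed central vectors.
\end{prop*}

Until Subsection~\ref{ss:cells}, we only use that $K$ is compact and connected and that $(\n,K)$ is commutative.

\subsection{Blocks}
Let $\z$ be the center of $\n$ and $\ag=\z^\perp$. Put $\z_0=\z^K+\Ker J$, and let $\z'$ be its orthogonal complement in $\z$. Then $J$ is injective on $\z'$, and $\z'$ has no trivial summand. Split $\ag$ into an orthogonal sum of irreducible $K$-modules $\bg_s$, which we call \emph{blocks}. We write $X=\sum X_s$ accordingly.

Part (a) of the next lemma is due to Vinberg \cite[Proposition~15]{Vi1}. Part (b) is a blockwise form of the geodesic orbit condition of \cite{Gor}.

\begin{lemma}\label{l:flow}
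\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $J_Z$ preserves every block.
\item Fix $s$. At any point $X+Z$, all $K$-invariant polynomials have zero derivative in the direction $J_ZX_s$. Moreover, there is $D\in\kg$ with
\begin{equation}\label{eq:D}
DZ=0,\qquad DX_s=J_ZX_s,\qquad DX_t=0\ \text{ for } t\ne s .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cU(\n)^K$ is commutative, the invariant polynomials Poisson commute. At the point $X+Z$, the Poisson bracket is $\{f,h\}=\<J_Z\nabla_\ag f,\nabla_\ag h\>$. For $f=\frac12\|X_s\|^2$ this gives $dh(J_ZX_s)=0$ for every invariant $h$. Taking $h=\|X_t\|^2$ proves (a). It also follows that the flow which replaces $X_s$ by $e^{\tau J_Z}X_s$, and fixes the other components, preserves all invariants. Each flow line therefore lies in a $K$-orbit, which gives \eqref{eq:D}.
\end{proof}

Let $\phi_s(Z)$ be the restriction of $J_Z$ to $\bg_s$, and let $K_s$ be the image of $K$ in $\SO(\bg_s)$. The map $\phi_s$ is equivariant. Its image $V_s\ne0$ is the sum of the fixed part $V_s^0=\phi_s(\z_0)$ and of $V_s'=\phi_s(\z')$. The $K$-invariant subalgebra $\bg_s\oplus[\bg_s,\bg_s]$ forms a commutative pair with $K_s$. By Theorem~\ref{t:vin}, a block with $V_s'\ne0$ is of one of four types.
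\begin{enumerate}[label=(\Roman*),leftmargin=3em]
\item Row A1 with $n\ge5$, one of the rows A2--A6 and A8, or row A7 with $n\ge2$ and $P_nR_\ir\subset V_s$.
\item Row A7 with $K_s=\SP(n)\Un(1)$ and $\Span(R_\jr,R_\kr)\subset V_s\subset R_{\Im\bh}$.
\item $\bg_s=\bh^n$ and $V_s=L_{\Im\bh}$, on which $K$ acts as $\SO(3)$. This comes from A9, from A10, or from A1 with $n=4$.
\item $V_s=\overline V$ in row A1 with $n=3$, in row A10, or in row A1 with $n=4$.
\end{enumerate}

The irreducible summands of the modules $V_s'$ are of three kinds. A summand is \emph{large} if a simple ideal of $\kg$ of rank at least two acts nontrivially on it. Large summands occur exactly in type I. A \emph{plane} is a summand $\Span(R_\jr,R_\kr)$. Planes occur in type II, and possibly in type I in row A7, at most once in a block. A \emph{vector module} is a three-dimensional summand. Vector modules occur exactly in types III and IV. Such a block has one of them, except that $V_s=\so(4)$ has two non-isomorphic ones.

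\subsection{Modules shared by several blocks}

\begin{lemma}\label{l:large}
A simple ideal $\s\subset\kg$ of rank at least two acts nontrivially on at most one of the spaces $V_s$. In particular, two different $V_s$ have no isomorphic large summands.
\end{lemma}

\begin{proof}
Suppose that $\s$ acts nontrivially on $V_1$ and $V_2$. Both blocks are of type I. Write $\kg=\s\oplus\kg'$ and $\cA=\End_\s(\bg_1)$, so that $\kg'$ acts on $\bg_1$ by elements of $\cA$.

By Table~\ref{t:vin2}, for $s=1,2$ the $\s$-module $\bg_s$ is a sum of copies of one irreducible module $W_s$. It is $\br^n$ in A1, $\br^7$ in A2, $\br^8$ in A3 and A4, $\bc^n$ in A5 and A6, $\bh^n$ in A7, and $\bh^2$ in A8. Let $\mathbb D=\End_\s(W_1)$, and let $X_1=(x,0,\dots,0)$ be a nonzero vector in the first copy of $W_1$. Then $\cA X_1$ consists of the vectors all of whose components lie in the $\mathbb D$-line through $x$. In each of these rows, $V_1$ contains an operator which preserves the first copy of $W_1$ and moves $x$ off this line. Hence
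\begin{equation}\label{eq:notin}
V_1X_1\not\subset\cA X_1 .
\end{equation}

Suppose first that one of the blocks, say $\bg_2$, is in row A1. Then $\s\cong\so(n)$ and $\kg'$ acts trivially on $\bg_2$. For $Z$ in a dense subset of $\z$, the centralizer of $\phi_2(Z)$ in $\so(n)$ is a Cartan subalgebra. Choose $X_2$ which is not annihilated by any nonzero element of it. Let $D$ satisfy \eqref{eq:D} with $s=1$. Its restriction to $\bg_2$ commutes with $\phi_2(Z)$ and annihilates $X_2$, so it is zero. Thus $D\in\kg'$ and $J_ZX_1=DX_1\in\cA X_1$. By continuity this holds for all $Z$, contradicting \eqref{eq:notin}.

Suppose now that neither block is in row A1. Then $\s$ is $\g_2$, $\so(7)$, $\su(n)$ with $n\ge3$, or $\spg(n)$ with $n\ge2$, and it determines $W_s$ as a real module. So $W_1\cong W_2$, and there are $\s$-equivariant maps $f\colon\bg_1\to\bg_2$ and $h\colon\bg_2\to\bg_1$ with $hfX_1=X_1$. Put $X_2=fX_1$. For any $Z$, let $D=D_\s+D'\in\s\oplus\kg'$ satisfy \eqref{eq:D} with $s=1$. As $DX_2=0$, we have
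\[
D_\s X_1=hD_\s X_2=-hD'fX_1\in\cA X_1 .
\]
Again $J_ZX_1=DX_1\in\cA X_1$, contradicting \eqref{eq:notin}.
\end{proof}

Now let $T$ be a vector module. Exactly one simple ideal $\s\cong\Im\bh$ of $\kg$ acts nontrivially on $T$, and $T\cong\s$. The $T$-isotypic component $\z_T$ of $\z'$ is isometric to $(\Im\bh)^m$ with the diagonal action. If $T$ occurs in $V_s$, then by Table~\ref{t:vin2} the corresponding summand is the image of the representation $\rho_s$ of $\s$ on $\bg_s$. By Schur's lemma,
\begin{equation}\label{eq:vec}
\phi_s(Z_1,\dots,Z_m)=\rho_s(\la_{s1}Z_1+\dots+\la_{sm}Z_m)\qquad\text{on }\z_T,
\end{equation}
where the $\la_{sa}$ are real and not all zero. In suitable coordinates, $\rho_s(u)=[u,\cdot\,]$ if $\bg_s=\Im\bh$, and $\rho_s(u)=L_u$ otherwise.

\begin{lemma}\label{l:vec}
If $T$ occurs in $V_s$ for a block of type \textup{IV}, then $m=1$, and $T$ occurs in no other block of type \textup{IV}.
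\end{lemma}

\begin{proof}
Write $\phi_s(Z)=\rho_s(u)+R_v$, where $u$ and $v$ depend linearly on $Z\in\z$. In the three cases of type IV we have $v=0$, $v\in\br\ir$ and $v\in\Im\bh$, respectively. Define a polynomial map $\psi_s\colon\n\to\Im\bh=T$ by
\[
\psi_s=X_s,\qquad\psi_s=X_s\ir X_s^*,\qquad\psi_s=X_sv\overline{X_s},
\]
respectively. It is $K$-equivariant. For generic fixed $Z$, it takes every value in $\Im\bh$ as $X_s$ varies. Its derivative in the direction $J_ZX_s$ is $[u,\psi_s]$, because the terms coming from $R_v$ cancel.

Let $\chi\colon\n\to T$ be an equivariant polynomial map which does not depend on $X_s$. Lemma~\ref{l:flow}(b), applied to the invariant $\<\psi_s,\chi\>$, gives $\<[u,\psi_s],\chi\>=0$. Hence $[u,\chi]=0$ identically. If $m\ge2$, this fails when $\chi$ is a linear combination of $Z_1,\dots,Z_m$ not proportional to $u$. If $T$ occurs in another block $\bg_t$ of type IV, it fails for $\chi=\psi_t$.
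\end{proof}

\subsection{Clusters}
Join two blocks if their modules $V_s'$ have isomorphic irreducible summands, and call a connected component a \emph{cluster}. For a cluster $C$, let $\ag_C$ be the sum of its blocks. Let $\z_C$ be the sum of those isotypic components of $\z'$ which occur in $V_s'$ for some block of $C$. Since $J$ is injective on $\z'$, the space $\z'$ is the orthogonal sum of the $\z_C$. Moreover, $J(\z_C)$ vanishes on the blocks outside $C$. Hence $J_Z$ acts on $\ag_C$ as $J_{Z_C}+J_{Z_0}$, which is the form \eqref{eq:assemble}.

By Lemma~\ref{l:large}, every cluster is one of the following:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item a single block with $V_s'=0$;
\item a single block of type I with no plane;
\item the set of all blocks in which a given plane occurs;
\item a set of blocks of types III and IV.
\end{enumerate}

\subsection{From clusters to cells}\label{ss:cells}
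Let $\sigma$ be as in Lemma~\ref{l:sigma}. It preserves each block and normalizes each $K_s$. Since $\sigma J_Z\sigma^{-1}=J_{\sigma Z}$, conjugation by $\sigma$ preserves every submodule of $V_s$ and equals $-1$ on $V_s^0$.

\begin{lemma}\label{l:A7}
On a block of type \textup{I} in row \textup{A7}, we have $\sigma X=gXq$ with $g\in\SP(n)$ and a unit $q\in\Span(\jr,\kr)$. In particular, $\sigma$ anticommutes with $R_\ir$.
\end{lemma}

\begin{proof}
The map $\sigma$ normalizes $[K_s,K_s]=\SP(n)$, so $\sigma X=gXq$ with $g\in\SP(n)$ and $q\in\SP(1)$. As it preserves $P_nR_\ir$, we have $\bar q\ir q=\ve\ir$ with $\ve=\pm1$. Let $p(Z)R_\ir$ be the component of $\phi_s(Z)$ in $P_nR_\ir$. Then $p(\sigma Z)=\ve\,g\,p(Z)g^{-1}$. So the nonzero $K$-invariant cubic $F=\<p(Z)X_s,X_s\>$ satisfies $F\circ\sigma=\ve F$. By Lemma~\ref{l:sigma}(a), $\ve=-1$.
\end{proof}

We now go through the four kinds of clusters.

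\medskip

\emph{Case} (i). The space $V_s$ consists of skew-symmetric elements of the division algebra $\End_K(\bg_s)$. In suitable coordinates it is $\br I$, $\Span(R_\ir,R_\jr)$ or $R_{\Im\bh}$. The last space is a nonabelian subalgebra, so conjugation by $\sigma$ cannot act on it as $-1$. Hence the block is a sum of cells C1 or C2 with $n=1$.

\medskip

\emph{Case} (ii). Here $\phi_s\colon\z_C\to V_s'$ is an isomorphism, and it transfers the metric to a $K$-invariant inner product on $V_s'$. If $V_s'$ is irreducible, this is a multiple of the standard inner product. So rows A1, A2, A3, A4, A6 and A8 give the cells C3, C8, C9, C10, C1 and C4. In each of them $V_s^0\subset E_\alpha$.

In row A7 we have $V_s'=P_nR_\ir$. By Lemma~\ref{l:A7}, $V_s^0$ consists of operators $R_w$ with $w\perp q$. After conjugating by some $R_{e^{\ir\theta}}$ we can assume that $q=\kr$, and we obtain C2.

In row A5, the module $\Lambda_n$ is irreducible and gives C5, unless $K_s=\SU(4)$. In that case $\Lambda_4=\Lambda^+\otimes\bc$, and its proper nonzero submodules are the spaces $e^{\ir\theta}\Lambda^+$. They are permuted transitively by the scalars of $\Un(4)$, and they give C7.

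It remains to consider $K_s=\SU(4)$ with $V_s'=\Lambda_4$. The inner product is then the tensor product of the standard one on $\Lambda^+$ with an inner product on $\bc=\br^2$. After applying a scalar of $\Un(4)$, we have $\Lambda^+\perp\ir\Lambda^+$. This is C6, provided that $V_s^0=0$. Suppose that $I\in V_s$. Then $\sigma$ anticommutes with $I$ and preserves $\Lambda^+$, so it takes $e^{\ir\pi/4}\Lambda^+$ to the different submodule $e^{-\ir\pi/4}\Lambda^+$. This is a contradiction.

\medskip

\emph{Case} (iii). All blocks are in row A7, and $V_s^0\subset\br R_\ir$. The isotypic component $\z_T$ of the plane $T$ is $\bc^m$, on which $K$ acts as the group of unit scalars. By Lemma~\ref{l:large}, $\z_C$ is the orthogonal sum of $\z_T$ and one copy of $P_{n_s}$ for each block of type I.

Let $m=1$, and identify $\z_T$ isometrically with $\Span(\jr,\kr)$. Each $\phi_s$ maps it equivariantly, hence conformally, onto $\Span(R_\jr,R_\kr)$. Conjugations by the operators $R_q$, for unit $q\in\Span(1,\ir)\cup\Span(\jr,\kr)$, induce all of $\Or(2)$ on this plane and send $R_\ir$ to $\pm R_\ir$. So we can choose coordinates in each block such that $\phi_s(w)=\mu_sR_w$. Splitting each block of type II into copies of $\bh$, we obtain C11.

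Let $m\ge2$. The map $\sigma$ preserves every complex line of $\bc^m$. Using the lines through $e_a$, $e_a+e_b$ and $e_a+\ir e_b$, we see that it is a complex scalar. It therefore acts by a rotation on each plane $\Span(R_\jr,R_\kr)\subset V_s$, and so commutes with $R_\ir=\pm R_\jr R_\kr$. Hence $V_s^0=0$, and by Lemma~\ref{l:A7} no block is of type I. Thus $V_s=\Span(R_\jr,R_\kr)$ for every block of the cluster. We now add $\z_T$ to $\z_0$. This does not affect the other clusters, on which $J(\z_T)$ vanishes. After a cyclic relabeling of $\ir,\jr,\kr$, the cluster becomes a sum of cells C2 with $n=1$.

\medskip

\emph{Case} (iv). Suppose that the cluster contains a block of type IV. By Lemma~\ref{l:vec}, its one or two vector modules have multiplicity one in $\z'$, and all other blocks in which they occur are of type III. A block of type III has only one vector module, so there are no further blocks in the cluster. By \eqref{eq:vec}, the three cases of type IV give C13, C14 and C15.

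Otherwise all blocks are of type III and share one vector module $T$. By \eqref{eq:vec} we obtain C12, provided that $m\le2$. The map $\sigma$ preserves every submodule $\Im\bh\otimes v$ of $\z_T=\Im\bh\otimes\br^m$. Taking $v=e_a$ and $v=e_a+e_b$, we see that $\sigma=g\otimes1$ for some $g\in\Or(3)$. By \eqref{eq:vec}, $g$ is the map induced by $\sigma$ on the Lie algebra $\rho_s(\Im\bh)$, so $\det g=1$. If $m\ge3$, then the cubic $\det(Z_1,Z_2,Z_3)$ is invariant under both $K$ and $\sigma$. This contradicts Lemma~\ref{l:sigma}(a).

\medskip

The Proposition, and with it the Theorem, is proved.

\section{Proofs of the corollaries}
\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:comm}]
Let $(\n,K)$ be commutative. We repeat Subsection~\ref{ss:cells} without $\sigma$. In Case (i), the space $V_s=R_{\Im\bh}$ is now allowed by the enlarged C2. In Case (ii), $\sigma$ was used only to restrict $V_s^0$ in C2 and C6, and the enlarged cells remove these restrictions. In Case (iii) with $m\ge2$, and in Case (iv) with no block of type IV, we add $\z_T$ to $\z_0$. Each block then becomes an enlarged C2 or a sum of such cells; in Case (iv), quaternionic conjugation turns left multiplications into right ones. The remaining cases did not use $\sigma$.

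Conversely, for each cell let $\n_\alpha$ be the algebra assembled from this cell alone over $E_\alpha$, with $\ell_\alpha$ the identity. There is a compact connected group $K_\alpha$ of orthogonal automorphisms which fixes $E_\alpha$ pointwise and makes $(\n_\alpha,K_\alpha)$ commutative. For the two enlarged cells, this is the last assertion of Theorem~\ref{t:vin}. For the others, the orthogonal automorphisms acting on $E_\alpha$ as $\pm1$ form a reversing group by (R), and Lemma~\ref{l:sigma} applies.

Define a map $\z_0\oplus\n_1\oplus\dots\oplus\n_r\to\n$ as the adjoint of $\ell_\alpha$ on each $E_\alpha$, and as the identity on the other summands. It is a surjective homomorphism. It is equivariant for the group $K=\prod K_\alpha$, which acts on $\n$ by orthogonal automorphisms fixing $\z_0$. So $\cU(\n)^K$ is a quotient of the commutative algebra $\cU(\z_0)\otimes\bigotimes\cU(\n_\alpha)^{K_\alpha}$. As $K$ fixes $\Gamma$, the manifold $N/\Gamma$ is commutative.
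\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eucl}]
The space $M_\zeta$ is a bundle over $G/U$ with fiber $N$, so it is diffeomorphic to a Euclidean space. Let $v\in\p$ and $\xi\in\n$. We claim that some automorphism $\tau$ of $\g$ preserves $\ug$, $\p$ and each simple ideal, reverses $v$, and equals $-1$ on the center of $\ug$.

On a non-Hermitian factor, take the Cartan involution. On a Hermitian factor, take a Cartan subalgebra in $\ug$ and the Chevalley involution $H\mapsto-H$, $e_\gamma\mapsto-e_{-\gamma}$. Here the root vectors are normalized so that $\p$ is spanned by the vectors $e_\gamma+e_{-\gamma}$ and $\ir(e_\gamma-e_{-\gamma})$ for noncompact roots $\gamma$. This involution is $-1$ on the center of $\ug$. It is also $-1$ on the maximal abelian subspace of $\p$ spanned by the $e_\gamma+e_{-\gamma}$ for a suitable set of strongly orthogonal roots \cite[Ch.~VIII, \S7]{He}. Conjugating by an element of $U$, we can assume that this subspace contains the component of $v$. The claim follows.

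By Section~\ref{s:ex}, some orthogonal automorphism $k$ of $\n$ reverses $\xi$ and equals $-1$ on $\z_0$. Since $\zeta\tau=-\zeta=k\zeta$, the automorphism $(\tau,k)$ preserves $\ug_\zeta$. It induces an isometry of $M_\zeta$ which reverses $v+\xi$. So $M_\zeta$ is WS.

Conversely, let $M$ be WS and diffeomorphic to a Euclidean space. It is geodesic orbit \cite{BKV}, so Theorem~\ref{t:GN} applies. Let $\hat H$ be the full isotropy group. The semisimple ideal $\g$ is a direct summand of $\mathfrak i$, and the projection $\pi\colon\mathfrak i\to\g$ vanishes on $\n$. The subalgebra $\ug=\pi(\h)$ is compactly embedded and satisfies $\g=\ug+\s$. By dimension, it is a maximal compactly embedded subalgebra. If $\g=\ug\oplus\p$ is the Cartan decomposition, then $\p\oplus\n$ is an $\hat H$-invariant complement to $\h$.

For $y\in\ug$, write $y=h+v+\zeta(y)$ with $h\in\h$, $v\in\p$ and $\zeta(y)\in\n$. Applying $\pi$ shows that $v=0$. On $\n$, the operator $\ad h=-\ad\zeta(y)$ is both skew-symmetric and nilpotent, so $\zeta(y)$ is central in $\n$. Thus $\ug_\zeta\subset\h$, and $\ug_\zeta$ acts trivially on $\n$. The map $\zeta$ is $\hat H$-equivariant. Hence it vanishes on $[\ug,\ug]$, and its image is fixed by the identity component of $\hat H$.

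The irreducible summands of $\p$ are nontrivial and pairwise inequivalent $\ug_\zeta$-modules. So $\p\perp\n$, and the inner product on $\p$ is that of a symmetric metric. The group $\hat H$ induces a reversing group on $\n$. By the Proposition, $\n$ is assembled from the cells over a subspace $\z_0\supset\zeta(\ug)$. Finally, $G\times N$ acts transitively on the simply connected manifold $M$ with isotropy algebra $\ug_\zeta$. Therefore $M=M_\zeta$.
\end{proof}

\section{Appendix}
\label{s:app}

We first place the four families of the main theorem of \cite{NZ1} in our list.
\begin{itemize}
\item The family with one-dimensional center consists of cells C1 with $n=1$, over $\z_0=\br$.
\item The family with two-dimensional center consists of cells C2 with $n=1$, over $\z_0=\br^2$.
\item The family with three-dimensional center is one cell C11 with all $n_s=1$, over $\z_0=\br$.
\item The family of dimension $14$ is one cell C2 with $n=2$, over $\z_0=\br$, where $\ell(1)$ is a multiple of $R_\jr\cos\theta+R_\ir\sin\theta$.
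\end{itemize}
The cell C7 over $\z_0=\br$ gives the octonionic Heisenberg algebra, with an inner product of eigenvalue type $(6,1)$ on the center. This type is not displayed in the list of Clifford type examples quoted in the preprint version of \cite{NZ1}. The main theorem of that paper is not affected.

Several of the cells are known. The cells C1--C10 come from Vinberg's list. Naturally reductive special cases of C12--C15, and of the assembly \eqref{eq:assemble}, appear in Lauret's work \cite{L4,L3}. The spaces in Corollary~\ref{c:eucl} are instances of the fibrations of \cite{GN}. Our contribution is the general form of the cells and of the gluing, and the proof that nothing else occurs.

Yakimova \cite{Ya1,Ya2} lists the indecomposable, maximal, principal, $\SP(1)$-saturated commutative pairs with reducible $\ag$. She describes the other pairs by combinatorial rules, and also studies weak symmetry; see \cite[Chapters~13 and~15]{Wo1}. We do not use these results, and we do not classify pairs $(\n,K)$. Many different groups $K$ act on the same Riemannian manifold, and this is why a short list suffices here. On the other hand, weak symmetry depends on the central reduction and on the inner product on the center, as the cells C2, C6 and C11 show.

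Both changes in Corollary~\ref{c:comm} produce manifolds which are not WS. For C2, this is Lauret's example \cite{L1}. For C6, take $|\la|\ne|\mu|$, $\z_0=\br$ and $\ell(1)=I$. This is a commutative nilmanifold of dimension $21$, with $V=\Lambda_4\oplus\br I$. The identity component $K$ of its isotropy group contains $\SU(4)$. It normalizes the orthogonal complement $\su(4)$ of $V$ in $\so(8)$, so it lies in $\Un(4)$. Since $|\la|\ne|\mu|$, it does not contain all unit scalars. Hence $K=\SU(4)$, and the last argument in Case (ii) shows that the manifold is not WS. Consequently, the statement that entry 9 is the only maximal irreducible commutative pair which fails to be weakly symmetric, as in \cite[Proposition~5.2]{Wo2}, has to be read with $\Un(4)$ rather than $\SU(4)$ in entry~5.

\end{document}
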